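\documentclass[12pt, twoside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lann}{l.\mspace{1mu}ann}
\DeclareMathOperator{\rKdim}{r.\mspace{1mu}K.\mspace{1mu}dim}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\separate}{\medskip}

\begin{document}

\title[Kaplansky's Theorem without noetherian hypotheses]
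{A noncommutative Kaplansky's Theorem\\ without noetherian hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kaplansky's Theorem, principal right ideals, ascending chain condition on
principal left ideals, uniform dimension, divisible modules, similar right ideals}
\subjclass[2020]{Primary: 16D25, 16P40, 16P60; Secondary: 16L30, 16N60, 11R52}

\begin{abstract}
Reyes extended a theorem of Kaplansky by showing that a left and right noetherian ring
with principal maximal right ideals is a principal right ideal ring. We remove both
noetherian hypotheses: a ring with the ascending chain condition on principal left ideals
is a principal right ideal ring iff its maximal right ideals are principal and its right
uniform dimension is finite. Such a ring is the product of a right artinian ring and a
semiprime ring of right Krull dimension at most~1. We then describe all left noetherian
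rings with principal maximal right ideals. They are the square-zero extensions of
noetherian principal right ideal rings by bimodules that are finitely generated and
divisible on the left, and they need not be right noetherian. Finally, quaternion orders show
that the maximal right ideals cannot be tested up to similarity. These results answer two
questions of Reyes.
\end{abstract}

\maketitle

\section{Introduction}

A classical result of I.~Kaplansky~\cite[Thm.~12.3]{Kaplansky} recognizes the principal
ideal rings among commutative noetherian rings by looking at their maximal ideals alone.

\begin{theorem}[Kaplansky]
If the maximal ideals of a commutative noetherian ring are principal, then so are all of
its ideals.
\end{theorem}

We write PRIR for \emph{principal right ideal ring}. M.\,L.~Reyes proved
in~\cite[Thm.~7.9]{Reyes} that commutativity is not needed.

\begin{theorem}[Reyes]
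\label{Reyes theorem}
If the maximal right ideals of a left and right noetherian ring $R$ are principal, then
$R$ is a PRIR.
\end{theorem}

He gave examples in which the conclusion fails for a ring that is only right noetherian,
and he left two questions open. The first~\cite[Question~7.12]{Reyes} asks whether the
right noetherian hypothesis can be dropped, either outright or for rings with right Krull
dimension. The second~\cite[Question~7.14]{Reyes} asks what survives if the maximal right
ideals are only similar to principal right ideals.

The purpose of this paper is to identify the finiteness conditions on which
Theorem~\ref{Reyes theorem} depends. We say that a ring has \emph{left ACCP} if it
satisfies the ascending chain condition on principal left ideals.

\begin{theorem}
\label{intro theorem}
A ring with left ACCP is a PRIR iff it has finite right uniform dimension and its maximal
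right ideals are principal.
\end{theorem}

Thus no noetherian hypothesis is required on either side. Neither of the two remaining
finiteness conditions can be omitted, even if the ring is assumed to be noetherian on the
other side.

The difficulty in proving Theorem~\ref{intro theorem} is that its hypotheses do not obviously
pass to factor rings, and do not provide a nilpotent prime radical or a ring of quotients.
What finite uniform dimension does provide is a homomorphism to a semisimple ring.
In~\S\ref{colength section} we collect the consequences of left ACCP for right ideals of
finite colength, including a substitute for Nakayama's Lemma. In~\S\ref{semisimple section}
we combine these with a theorem of R.~Camps and W.~Dicks to show that, for a ring with left ACCP
and principal maximal right ideals, \emph{every homomorphic image inside a semisimple ring is
a PRIR modulo a nilpotent ideal}. The main result, Theorem~\ref{main theorem}, is proved
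in~\S\ref{main section}. It contains Theorem~\ref{intro theorem} together with a product
decomposition of the rings in question.

We turn to left noetherian rings in~\S\ref{left noetherian section}.
Theorem~\ref{left noetherian theorem} states that \emph{a left noetherian ring $R$ has
principal maximal right ideals iff it has an ideal $K$ such that $K^2=0$, the ring $R/K$ is
a PRIR, and $K=\m K$ for all maximal right ideals $\m$}. The ideal $K$ is unique, and it
vanishes exactly when $R$ is a PRIR. It does vanish if $R$ has right Krull dimension, is
semiprime, or satisfies a polynomial identity. But it is nonzero for the ring
\[
\begin{pmatrix} \overline{\F}_p[t;\sigma] & \overline{\F}_p\\ 0 & \F_p \end{pmatrix},
\]
where $\sigma$ is the Frobenius automorphism. This settles both parts of the first question.

Both parts of the second question have negative answers, as we show
in~\S\ref{similarity section}. There we also find a noetherian domain that is not a PRIR
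although \emph{all} of its right ideals are similar to principal ones. We close
in~\S\ref{comparison section} with a comparison to earlier work and a question that we
have not been able to answer.

\subsection*{Conventions}

Rings, subrings, homomorphisms, and modules are unital, and semisimple rings are artinian.
A ring is \emph{semilocal} if it is semisimple modulo its Jacobson radical, and
\emph{semiprimary} if that radical is also nilpotent. An element is \emph{regular} if it is
not a zero-divisor on either side. A right ideal $I\subseteq R$ has \emph{finite colength}
if $R/I$ has finite length. Either factor in a product of rings is allowed to be zero.

We use the following standard facts without further comment; see~\cite[\S11]{Lectures}
and~\cite[Chs.~2, 3, 6]{McConnellRobson}. A ring $S$ is semiprime right Goldie iff it is a
right order in a semisimple ring $Q(S)$, and in that case a right ideal of $S$ is essential
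iff it contains a regular element. A finite subdirect product of prime right Goldie rings is
semiprime right Goldie. A semiprime right noetherian ring is the product of a semisimple
ring and a ring with zero socle, and it has right Krull dimension at most~1 iff its essential
right ideals have finite colength.

\section{Right ideals of finite colength}
\label{colength section}

For a ring $R$ we put
\[
\Sigma(R):=\{c\in R : cR \text{ has finite colength}\}.
\]
Our first lemma needs no chain condition. Its hypothesis is inherited by factor rings.
Part~(1) is implicit in the proof of~\cite[Prop.~7.13]{Reyes}.

\begin{lemma}
\label{colength lemma}
Suppose that the maximal right ideals of $R$ are principal.
\begin{itemize}
\item[\normalfont (1)] Every right ideal of finite colength is principal.
\item[\normalfont (2)] The set $\Sigma(R)$ is multiplicatively closed and satisfies the
right Ore condition.
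\end{itemize}
\end{lemma}

\begin{proof}
For $a\in R$ and a right ideal $I$, write $a^{-1}I=\{r\in R: ar\in I\}$, so that
$R/a^{-1}I\cong (aR+I)/I$.

(1) Use induction on the length of $R/I$. If $I\neq R$, choose a maximal right ideal
$aR\supseteq I$. Then $R/a^{-1}I\cong aR/I$ is shorter than $R/I$, so $a^{-1}I=dR$ for some
$d$. Hence $I=a(a^{-1}I)=adR$.

(2) If $c,d\in\Sigma(R)$, then $cR/cdR$ is an image of $R/dR$, so $cd\in\Sigma(R)$. If
$c\in\Sigma(R)$ and $r\in R$, then $r^{-1}(cR)$ has finite colength. By~(1) it equals $dR$
with $d\in\Sigma(R)$, and $rd\in cR$.
\end{proof}

It will be convenient to have a name for our standing hypothesis:
\begin{equation}
\label{star}
\tag{$*$}
R \text{ has left ACCP, and the maximal right ideals of } R \text{ are principal.}
\end{equation}
The next lemma adapts the factorization argument of~\cite[Lem.~7.2]{Reyes}, which treats
regular elements, to an arbitrary element.

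\begin{lemma}
\label{factorization lemma}
Suppose that $R$ satisfies~\eqref{star}. Every $x\in R$ can be written as $x=cb$, where
$c\in\Sigma(R)$ and $b\in\m b$ for every maximal right ideal $\m$ containing $b$.
\end{lemma}

\begin{proof}
Among the factorizations $x=cb$ with $c\in\Sigma(R)$, choose one with $Rb$ maximal. Let
$\m=aR$ be a maximal right ideal containing $b$, say $b=ab'$. Then $x=(ca)b'$ with
$ca\in\Sigma(R)$, and $Rb\subseteq Rb'$. By maximality $b'=ub$ for some $u\in R$, so
$b=aub\in\m b$.
\end{proof}

We do not assume that left ACCP is inherited by factor rings. For this reason we always
factor an element in $R$ first, and only then pass to a homomorphic image.

\begin{lemma}
\label{unit lemma}
Suppose that $R$ satisfies~\eqref{star}, and let $\varphi\colon R\to Q$ be a homomorphism to
a semisimple ring. If $\varphi(x)$ is a unit of $Q$, then $xR+\ker\varphi$ has finite
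colength.
\end{lemma}

\begin{proof}
Write $x=cb$ as in Lemma~\ref{factorization lemma}. Since $Q$ is artinian, $\varphi(b)$ is a
unit. Assume that some maximal right ideal $\m$ contains $bR+\ker\varphi$. Then $b=tb$ with
$t\in\m$. This forces $\varphi(t)=1$, so $1-t\in\ker\varphi\subseteq\m$, a contradiction.
Thus $bR+\ker\varphi=R$, and multiplying on the left by $c$ gives
$cR\subseteq xR+\ker\varphi$.
\end{proof}

We will often meet left modules $Y$ such that $Y=\m Y$ for many maximal \emph{right} ideals
$\m$. Because $Y/\m Y\cong(R/\m)\otimes_R Y$, this condition depends only on the simple
module $R/\m$.

\begin{lemma}
\label{tensor lemma}
Let $B$ be an ideal of a ring $R$.
\begin{itemize}
\item[\normalfont (1)] If $Y$ is a left $R$-module with $Y=\m Y$ for all maximal right
ideals $\m\supseteq B$, then $M\otimes_R Y=0$ for every right $R/B$-module $M$ that is a sum
of submodules of finite length.
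\item[\normalfont (2)] If $x\in R$ satisfies $x\in\m x$ for all maximal right ideals
$\m\supseteq B$, then $Y=Rx$ satisfies the hypothesis of~\textnormal{(1)}.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(1) holds for simple $M$ by hypothesis, and in general because the tensor product is
right exact and commutes with direct sums. For~(2), let $V$ be a simple right $R/B$-module.
The group $V\otimes_R Rx$ is generated by the elements $v\otimes x$ with $0\neq v\in V$. The
annihilator of such a $v$ is a maximal right ideal containing $B$, so $x=tx$ for some $t$
with $vt=0$. Hence $v\otimes x=vt\otimes x=0$.
\end{proof}

A finitely generated module as in part~(1) need not be zero, even when $B=0$; this is the
source of the examples in~\S\ref{left noetherian section}. The following version of
Nakayama's Lemma says that it does become zero over a semisimple ring of right fractions.

\begin{lemma}
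\label{Nakayama lemma}
Suppose that $R$ satisfies~\eqref{star}. Let $\varphi\colon R\to Q$ be a homomorphism to a
semisimple ring in which every element has the form $\varphi(r)\varphi(c)^{-1}$ with
$r,c\in R$. If $Y$ is a finitely generated left $R$-module with $Y=\m Y$ for all maximal
right ideals $\m\supseteq\ker\varphi$, then $Q\otimes_R Y=0$.
\end{lemma}

\begin{proof}
Put $S=\varphi(R)$. Each element of the right module $Q/S$ is annihilated by an element $c$
such that $\varphi(c)$ is a unit, so it generates a submodule of finite length by
Lemma~\ref{unit lemma}. Lemma~\ref{tensor lemma}(1) gives $(Q/S)\otimes_R Y=0$. Therefore
the natural map $Y\to Q\otimes_R Y$ is surjective.

Assume that $Q\otimes_R Y\neq0$, and let $U$ be a simple factor of this finitely generated
left $Q$-module. As an $R$-module, $U$ is an image of $Y$ and so is finitely generated. Let
$Qe$, with $e$ a central idempotent, be the simple component of $Q$ that acts nontrivially
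on $U$. As a left module $Qe$ is a finite direct sum of copies of $U$, so
$Qe=Sq_1+\dots+Sq_n$ for some $q_i$. Clearing denominators one at a time, we find $c\in R$
such that $\varphi(c)$ is a unit and $q_i\varphi(c)\in S$ for all $i$. Then
\[
Qe=Qe\,\varphi(c)=\sum Sq_i\varphi(c)\subseteq S.
\]
Thus $R$ maps onto $Qe$. A simple right $Qe$-module $V$ is therefore a simple right
$R/\ker\varphi$-module, and $V\otimes_R U=V\otimes_{Qe}U\neq0$. But $V\otimes_R U$ is an
image of $V\otimes_R Y=0$, a contradiction.
\end{proof}

\section{Homomorphisms to semisimple rings}
\label{semisimple section}

A subring of a semisimple ring can be far from right Goldie, as a free algebra inside a
division ring shows. In this section we prove that this behavior does not occur for the
images of a ring satisfying~\eqref{star}. We need the following result from~\cite{CampsDicks}.

\begin{theorem}[Camps--Dicks]
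\label{Camps Dicks}
Let $T$ be a subring of a semisimple ring $\Lambda$. If every element of $T$ that is a unit
of $\Lambda$ is a unit of $T$, then $T$ is semilocal.
\end{theorem}

We begin with the irreducible case.

\begin{proposition}
\label{simple bimodule}
Suppose that $R$ satisfies~\eqref{star}. Let $Q$ be a semisimple ring, let $W$ be a simple
$(Q,R)$-bimodule that is finitely generated over $Q$, and let $P$ be the annihilator of
$W_R$. Then $R/P$ is a prime right Goldie ring, and its regular elements act bijectively
on $W$.
\end{proposition}

\begin{proof}
If $B$ is an ideal not contained in $P$, then $WB=W$; it follows that $P$ is prime. We regard
$\overline{R}=R/P$ as a subring of the semisimple ring $\Lambda=\End({}_QW)$, which acts on
the right of $W$. Put $C=\Sigma(\overline{R})$.

Suppose first that some $c\in C$ is not a unit of $\Lambda$. Then $wc=0$ for some nonzero
$w\in W$, and $wR$ has finite length. The elements of $W$ that generate an $R$-module of
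finite length form a sub-bimodule, which must therefore be all of $W$. If $w_1,\dots,w_n$
generate ${}_QW$, then $\overline{R}$ embeds in $\bigoplus w_iR$. So the prime ring
$\overline{R}$ is right artinian, hence simple artinian, and both claims are clear.

Now suppose that $C$ consists of units of $\Lambda$. By Lemma~\ref{unit lemma}, $C$ is then
exactly the set of elements of $\overline{R}$ that are units of $\Lambda$. By
Lemma~\ref{colength lemma}(2),
\[
T:=\{rc^{-1}: r\in\overline{R},\ c\in C\}
\]
is a subring of $\Lambda$. If $rc^{-1}$ is a unit of $\Lambda$, then $r\in C$, so $rc^{-1}$
is a unit of $T$. Thus $T$ is semilocal by Theorem~\ref{Camps Dicks}.

We claim that $J:=\rad(T)$ is zero. Let $B$ be the kernel of the composite $R\to T\to T/J$.
Given $x\in B$, write $x=cb$ as in Lemma~\ref{factorization lemma}. The image of $c$ lies in
$C$ and so is a unit of $T$. Hence $b\in B$, and consequently $b\in\m b$ for every maximal
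right ideal $\m\supseteq B$. Lemmas~\ref{tensor lemma}(2) and~\ref{Nakayama lemma} give
$(T/J)\otimes_R Rb=0$. If $\bar b$ is the image of $b$ in $T$, then $T\bar b$ is an image of
$T\otimes_R Rb$, so $T\bar b=J\bar b$. Therefore $\bar b=0$ and $x\in P$. This proves that
$J\cap\overline{R}=0$, and clearing denominators gives $J=0$.

So $T$ is semisimple. A regular element of $\overline{R}$ has zero right annihilator in $T$,
hence is a unit of $T$ and of $\Lambda$. In particular $\overline{R}$ is a right order in
$T$, and the proof is complete.
\end{proof}

The general case follows by passing to a composition series. Notice that part~(2) below
removes the hypothesis on fractions from Lemma~\ref{Nakayama lemma}.

\begin{proposition}
\label{semisimple image}
Suppose that $R$ satisfies~\eqref{star}, and let $\varphi\colon R\to Q$ be a homomorphism to
a semisimple ring. There is an ideal $N\supseteq\ker\varphi$, nilpotent modulo $\ker\varphi$,
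with the following properties.
\begin{itemize}
\item[\normalfont (1)] The ring $R/N$ is a semiprime PRIR with $\rKdim(R/N)\leq1$.
\item[\normalfont (2)] If $Y$ is a finitely generated left $R$-module with $Y=\m Y$ for all
maximal right ideals $\m\supseteq N$, then $Q\otimes_R Y=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $W_1,\dots,W_k$ be the factors in a composition series of the $(Q,R)$-bimodule $Q$. Let
$P_i$ be the annihilator of $W_i$ in $R$, and put $N=\bigcap P_i$. Then
$N^k\subseteq\ker\varphi\subseteq N$.

(1) By Proposition~\ref{simple bimodule} each $R/P_i$ is prime right Goldie, so $R/N$ is
semiprime right Goldie. Lemma~\ref{unit lemma}, applied to $R\to Q(R/N)$, shows that the
essential right ideals of $R/N$ have finite colength. They are principal by
Lemma~\ref{colength lemma}(1). Every right ideal is a direct summand of an essential one, so
$R/N$ is a PRIR, and its right Krull dimension is at most~1.

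(2) Put $Q_i=Q(R/P_i)$. Lemma~\ref{Nakayama lemma} gives $Q_i\otimes_R Y=0$. By
Proposition~\ref{simple bimodule} the right action of $R$ on $W_i$ extends to $Q_i$, so
$W_i\otimes_R Y\cong W_i\otimes_{Q_i}Q_i\otimes_R Y=0$. Right exactness of the tensor product
now yields $Q\otimes_R Y=0$.
\end{proof}

\section{A generalization of Kaplansky's Theorem}
\label{main section}

Proposition~\ref{semisimple image} describes a factor ring $R/N$, and it remains to control
the ideal $N$. We fix some notation, which will also be used
in~\S\ref{left noetherian section}. Let $N$ be an ideal of $R$ such that $R/N$ is semiprime
right noetherian, and write $R/N=A_0\times S$, where $A_0$ is semisimple and $S$ has zero
socle. Put
\begin{equation}
\label{notation}
I=\ker(R\to A_0),\qquad H=\ker(R\to S),\qquad I^\infty=\bigcap_{n\geq1}I^n,\qquad
K=H\cap I^\infty.
\end{equation}
Then $I\cap H=N$, and $I^n+H=R$ for all $n$.

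\begin{lemma}
\label{K lemma}
Suppose that the maximal right ideals of $R$ are principal, and use the
notation~\eqref{notation}.
\begin{itemize}
\item[\normalfont (1)] There is $z\in R$ with $I=zR$, and each ring $R/I^n$ is a right
artinian PRIR.
\item[\normalfont (2)] There is $n_0\geq1$ such that, if $x\in I^{n_0}$ and
$zx\in I^\infty$, then $x\in I^\infty$.
\item[\normalfont (3)] $K=\m K$ for every maximal right ideal $\m\supseteq N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $I$ has finite colength, $I=zR$ with $z\in\Sigma(R)$. Then $I^{n+1}=zI^n$, so
$I^n=z^nR$ has finite colength. Now apply Lemma~\ref{colength lemma}(1) to $R/I^n$.

(2) Left multiplication by $z$ induces surjections $I^n/I^{n+1}\to I^{n+1}/I^{n+2}$ of right
modules of finite length. These are bijective for all $n$ beyond some point, say for
$n\geq n_0$. So if $x\in I^n\setminus I^{n+1}$ with $n\geq n_0$, then $zx\notin I^{n+2}$.

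(3) Let $y\in K$. The maximal right ideal $\m$ contains either $I$ or $H$.

Suppose that $\m\supseteq I$. As $y\in I^{n_0+1}$, we may write $y=zx$ with $x\in I^{n_0}$,
and $x\in I^\infty$ by~(2). Since $zR+H=R$, the image of $z$ in the right noetherian ring $S$
is a unit. So $x\in H$, and $y\in zK\subseteq\m K$.

Suppose that $\m\supseteq H$, and write $\m=aR$ and $y=ax$. Because $S$ has zero socle,
$\m/H$ is essential in $S$ and so contains a regular element. It follows that the image of
$a$ in $Q(S)$ is a unit, whence $x\in H$. Also $aR+I^n=R$, so the image of $a$ in the right
artinian ring $R/I^n$ is a unit, whence $x\in I^n$ for every $n$. Thus $y\in aK\subseteq\m K$.
\end{proof}

The next result isolates the two properties of a homomorphism $R\to Q$ that allow us to
recover all of $R$.

\begin{proposition}
\label{splitting}
Suppose that $R$ satisfies~\eqref{star} and has a homomorphism $\varphi\colon R\to Q$ to a
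semisimple ring such that:
\begin{itemize}
\item[\normalfont (A)] every element of $\ker\varphi$ has a power whose right annihilator
is an essential right ideal of $R$;
\item[\normalfont (B)] $Q\otimes_R Rx\neq0$ for every nonzero $x\in R$.
\end{itemize}
Then $R\cong A\times S$, where $A$ is a right artinian PRIR and $S$ is a semiprime PRIR with
zero socle and $\rKdim(S)\leq1$.
\end{proposition}

\begin{proof}
Take $N$ as in Proposition~\ref{semisimple image}, and use the notation~\eqref{notation}.

We first show that $K=0$. If not, choose $x\in K$ such that $Rx$ is maximal among the
principal left ideals contained in $K$; then $x\neq0$. Let $\m=aR$ be a maximal right ideal
containing $N$. By Lemma~\ref{K lemma}(3) we have $K=\m K=aK$, so $x=ay$ with $y\in K$.
Maximality gives $y\in Rx$, and hence $x\in\m x$. By Lemma~\ref{tensor lemma}(2) and
Proposition~\ref{semisimple image}(2), $Q\otimes_R Rx=0$. This contradicts~(B).

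Next take $z$ and $n_0$ as in Lemma~\ref{K lemma}. We show that the ideal
$G:=H\cap I^{n_0}$ is zero. If $x\in G$ and $zx=0$, then $x\in H\cap I^\infty=0$ by
Lemma~\ref{K lemma}(2). Choose $h\in H$ with $1-h\in I$. This element is a unit modulo every
$I^n$, so $x\in G$ and $hx=0$ again imply $x\in H\cap I^\infty=0$. Thus left multiplication
by $zh$, and by any power of $zh$, is injective on $G$. On the other hand
$zh\in I\cap H=N$. Since $N$ is nilpotent modulo $\ker\varphi$, condition~(A) shows that some
power of $zh$ annihilates an essential right ideal. This essential right ideal meets $G$
trivially, so $G=0$.

The ideals $I^{n_0}$ and $H$ are comaximal, so $R\cong R/I^{n_0}\times S$. The two factors
have the stated properties by Lemma~\ref{K lemma}(1) and
Proposition~\ref{semisimple image}(1).
\end{proof}

We can now prove our main result. Since a PRIR is right noetherian and so has finite right
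uniform dimension, it implies Theorem~\ref{intro theorem}.

\begin{theorem}[Kaplansky's Theorem for rings with left ACCP]
\label{main theorem}
Let $R$ be a ring with left ACCP whose maximal right ideals are principal. The following are
equivalent:
\begin{itemize}
\item[\normalfont (1)] $R$ is a principal right ideal ring;
\item[\normalfont (2)] $R$ has finite right uniform dimension;
\item[\normalfont (3)] $R$ is a subring of a semiprimary ring (for instance, of a left or
right artinian ring);
\item[\normalfont (4)] $R\cong A\times S$, where $A$ is a right artinian PRIR and $S$ is a
semiprime PRIR with zero socle and $\rKdim(S)\leq1$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (4)$\implies$(1)$\implies$(2) are clear, and (4)$\implies$(3) holds because
$A\times Q(S)$ is right artinian. For the remaining implications we verify the hypotheses of
Proposition~\ref{splitting}.

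(3)$\implies$(4): Let $R\subseteq\Lambda$ with $\Lambda$ semiprimary, put $J=\rad(\Lambda)$,
and let $\varphi\colon R\to Q=\Lambda/J$ be the natural map. Its kernel is nilpotent, which
gives~(A). If $Q\otimes_R Rx=0$, then $\Lambda x=Jx$, because $\Lambda x$ is an image of
$\Lambda\otimes_R Rx$. Hence $x=0$, which gives~(B).

(2)$\implies$(4): Let $E$ be the injective hull of $R_R$, and let $\Lambda=\End(E_R)$ act on
the left of $E$. The radical $J$ of $\Lambda$ consists of the endomorphisms with essential
kernel, and $Q=\Lambda/J$ is semisimple because $E$ has finite uniform
dimension~\cite[\S13A]{Lectures}. For $r\in R$, choose $\tilde r\in\Lambda$ extending left
multiplication by $r$ on $R$. Two such extensions differ by an element of $J$, so
$\varphi(r)=\tilde r+J$ defines a ring homomorphism $R\to Q$. If $\varphi(r)=0$, then the
right annihilator $R\cap\ker\tilde r$ of $r$ is essential, which gives~(A).

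Now suppose that $Q\otimes_R Rx=0$. Since $Rx\cong R/\lann(x)$, this means that
$Q\,\varphi(\lann(x))=Q$. So there are $f_i\in\Lambda$ and $r_i\in R$ with $r_ix=0$ such that
$g:=1-\sum f_i\tilde r_i$ lies in $J$. The endomorphism $g$ is the identity on $xR$ and has
essential kernel. Hence $x=0$, which gives~(B).
\end{proof}

A ring with right Krull dimension has finite right uniform
dimension~\cite[6.2.6]{McConnellRobson}, and a semiprime left Goldie ring is a subring of a
semisimple ring. We therefore obtain the following.

\begin{corollary}
\label{Krull corollary}
Let $R$ be a ring with left ACCP (for instance, a left noetherian ring) whose maximal right
ideals are principal. If $R$ has right Krull dimension, or if $R$ is semiprime left Goldie,
then $R$ is a PRIR.
\end{corollary}

Left ACCP cannot be omitted from Theorem~\ref{main theorem}: the rings
of~\cite[Examples~7.10, 7.11]{Reyes} are right noetherian and local with principal maximal
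right ideal, but they are not PRIRs. We will see next that condition~(2) is not automatic.

\section{Left noetherian rings}
\label{left noetherian section}

A left noetherian ring with principal maximal right ideals satisfies~\eqref{star}, but its
right uniform dimension may be infinite. The following theorem measures exactly how far such
a ring can be from a PRIR.

\begin{theorem}
\label{left noetherian theorem}
For a left noetherian ring $R$, the following are equivalent:
\begin{itemize}
\item[\normalfont (1)] Every maximal right ideal of $R$ is principal;
\item[\normalfont (2)] $R$ has an ideal $K$ such that $K^2=0$, the ring $R/K$ is a PRIR, and
$K=\m K$ for every maximal right ideal $\m$ of $R$.
\end{itemize}
When these hold, $K$ is the intersection of the right ideals of finite colength, and $R$ is a
PRIR iff $K=0$.
\end{theorem}

\begin{proof}
(2)$\implies$(1): A maximal right ideal $\m$ contains the nilpotent ideal $K$, so
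$\m=aR+K$ for some $a$. Then $K=\m K=aK+K^2=aK$, and so $\m=aR$.

(1)$\implies$(2): Let $N$ be the prime radical of $R$, which is nilpotent. By
Corollary~\ref{Krull corollary} the ring $R/N$ is a PRIR. Use the notation~\eqref{notation}.
Then $K\subseteq N$ is nilpotent, and $K=\m K$ for all maximal right ideals $\m$ by
Lemma~\ref{K lemma}(3). Lift the identity element of $S$ to an idempotent $f\in R$. Since
$I=RfR+N$, we have $RfR\subseteq I^n\subseteq RfR+N^n$, and so $I^\infty=I^n$ for large $n$.
Hence $R/K\cong A\times S$, where $A=R/I^n$ is a right artinian PRIR. In particular $R/K$ is
a PRIR.

It remains to prove that $K^2=0$. For $i\geq1$, the left $R/K$-module $Y_i=K^i/K^{i+1}$ is
finitely generated and satisfies $Y_i=\m Y_i$ for every maximal right ideal $\m$.
Lemma~\ref{tensor lemma}(1) gives $A\otimes_R Y_i=0$, so $Y_i$ is an $S$-module, and
Lemma~\ref{Nakayama lemma} gives $Q(S)\otimes_S Y_i=0$. As $S$ is left noetherian, $Q(S)$ is
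also its left ring of quotients. So every element of $Y_i$ is annihilated by a regular
element of $S$. Moreover $S$, being a left noetherian PRIR, has left Krull dimension at
most~1 by~\cite[Cor.~7.7]{Reyes}. Thus each $Y_i$ has finite length, and hence so does
${}_RK$.

Fix $x\in K$. Working down the filtration $K\supseteq K^2\supseteq\cdots$, we find $c\in R$
such that $cx=0$ and the image of $c$ in $A\times S$ has the form $(1,s)$ with $s$ regular.
The right ideal $cR+K$ has finite colength by Lemma~\ref{unit lemma}, so $K=cK+K^2$ by
Lemma~\ref{tensor lemma}(1). Since $K$ is nilpotent, $K=cK$. Now apply Fitting's Lemma to
the endomorphism of ${}_RK$ given by \emph{right} multiplication by $c$. For some $n\geq1$,
\[
K=Kc^n\oplus K_0,\qquad\text{where } K_0=\{y\in K: yc^n=0\}.
\]
We have $Kc^nx=0$ because $cx=0$, and $K_0x=0$ because $x\in K=c^nK$. So $Kx=0$, as required.

For the last statement, let $K$ be any ideal as in~(2). If $L$ is a right ideal of finite
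colength, then $(R/L)\otimes_R K=0$, so $K=LK\subseteq L$. Conversely, the left noetherian
PRIR $R/K$ has a decomposition $A\times S$ as in Theorem~\ref{main theorem}(4). Its right
ideals $0\times E$, with $E$ essential in $S$, have finite colength, and their intersection
is zero because $S$ has zero socle. This identifies $K$. If $R$ is a PRIR, then the zero
ideal satisfies~(2), and so $K=0$. The converse is trivial.
\end{proof}

Call a left module $U$ over a prime noetherian ring \emph{divisible} if $cU=U$ for every
regular element $c$. The next two results show that divisible simple modules are the only
obstruction to Kaplansky's Theorem for left noetherian rings, and that each of them does
produce a counterexample.

\begin{corollary}
\label{primitive corollary}
Let $R$ be a left noetherian ring whose maximal right ideals are principal. If $R$ is not a
PRIR, then some factor ring of $R$ is a prime noetherian PRIR that is not artinian and has a
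faithful divisible simple left module. In particular, $R$ is a PRIR if its left primitive
factor rings are artinian, as is the case when $R$ is a PI ring or is left fully bounded.
\end{corollary}

\begin{proof}
The ideal $K$ of Theorem~\ref{left noetherian theorem} is nonzero, so ${}_RK$ has a simple
factor module $U$. Its annihilator $P$ contains $K$, so $R/P$ is a prime noetherian PRIR. By
Lemma~\ref{tensor lemma}(1), $M\otimes_R U=0$ for every right module $M$ of finite length.
Since $(R/P)\otimes_R U\neq0$, the ring $R/P$ is not artinian. If $c$ is regular modulo $P$,
then $cR+P$ has finite colength by Lemma~\ref{unit lemma}, and so $U=cU$.
\end{proof}

\begin{proposition}
\label{triangular}
Let $S$ be a prime noetherian PRIR that is not artinian, and let $U$ be a divisible simple
left $S$-module. Let $T$ be a left noetherian PRIR such that $U$ is an $(S,T)$-bimodule, for
instance the division ring $\End({}_SU)$. Then
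\[
R=\begin{pmatrix} S & U\\ 0 & T\end{pmatrix}
\]
is left noetherian and has principal maximal right ideals, but $R$ is not a PRIR.
\end{proposition}

\begin{proof}
The ring $R$ is left noetherian because $S$, $T$, and ${}_SU$ are. Its ideal
$K=\left(\begin{smallmatrix}0&U\\0&0\end{smallmatrix}\right)$ has square zero, and
$R/K\cong S\times T$ is a PRIR. The ring $S$ has zero socle, so each of its maximal right
ideals contains a regular element. Hence every maximal right ideal $\m$ of $R$ contains an
element $\diag(c,0)$ with $c$ regular in $S$, and so $\m K=K$. Since $K\neq0$,
Theorem~\ref{left noetherian theorem} gives both claims.
\end{proof}

Rings $S$ of this kind are familiar from the work of J.\,H.~Cozzens~\cite{Cozzens} and
B.\,L.~Osofsky~\cite{Osofsky} on injective simple modules, from which we take the two
modules used below.

\begin{example}
\label{Frobenius example}
\emph{A left noetherian ring with principal maximal right ideals that is not right
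noetherian.} Let $k$ be an algebraic closure of $\F_p$, and let $S=k[t;\sigma]$ be the skew
polynomial ring with $t\lambda=\lambda^pt$ for $\lambda\in k$. This is a principal left and
right ideal domain. Make $U=k$ into a left $S$-module by
\[
\Bigl(\sum\lambda_it^i\Bigr)\cdot u=\sum\lambda_iu^{p^i}.
\]
This module is simple, being one-dimensional over $k$. A nonzero element of $S$ acts as a
nonconstant polynomial function on an algebraically closed field, so $U$ is divisible.
Proposition~\ref{triangular} applies with $T=\F_p$. Explicitly, the maximal right ideals of
$R$ are generated by $\diag(1,0)$ and by the elements $\diag(a,1)$ with $a\in S$ irreducible.
The right ideal $K$ is an infinite direct sum of simple modules, as $k$ has infinite
dimension over $\F_p$.
\end{example}

Together with Corollary~\ref{Krull corollary}, this answers~\cite[Question~7.12]{Reyes}:
a ring of the kind asked for exists, but it cannot have right Krull dimension. It does not
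help to require that the maximal left ideals be principal as well.

\begin{example}
\emph{A left noetherian ring whose maximal left ideals and maximal right ideals are all
principal, but which has nonprincipal ideals on both sides.} Let $(k,\delta)$ be a
differentially closed field of characteristic~0, and let $S=k[t;\delta]$, a principal left
and right ideal domain. With $t$ acting as $\delta$, the module $U=k$ is simple, and it is
divisible because every equation $s\cdot u=v$ with $0\neq s\in S$ and $v\in k$ has a solution
$u\in k$. Apply Proposition~\ref{triangular} with $T=\Z$. Because $U$ is a rational vector
space, the maximal left ideals of $R$ are
\[
\begin{pmatrix} Sa & U\\ 0&\Z\end{pmatrix}=R\diag(a,1)
\qquad\text{and}\qquad
\begin{pmatrix} S & U\\ 0&\ell\Z\end{pmatrix}=R\diag(1,\ell),
\]
where $Sa$ is a maximal left ideal of $S$ and $\ell$ is a prime number. The left ideal
$\left(\begin{smallmatrix}S&U\\0&0\end{smallmatrix}\right)$ is not principal. Indeed, the
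noetherian module ${}_SS$ cannot map onto $S\oplus U$.
\end{example}

\section{Right ideals that are similar to principal right ideals}
\label{similarity section}

Right ideals $L$ and $L'$ of $R$ are \emph{similar} if $R/L\cong R/L'$. Suppose that $R$ is
noetherian and that every maximal right ideal is similar to a principal right ideal.
Question~7.14 of~\cite{Reyes} asks whether $R$ must be a PRIR and, failing that, whether
every right ideal must be similar to a principal one. The discussion following that question
asks whether any ring with the latter property can fail to be a PRIR.

Our examples are maximal orders $\OO$ in the quaternion algebra $B$ over $\Q$ that is ramified
exactly at $\infty$ and a prime $p$. Such an order is a noetherian domain. We recall
from~\cite{Voight} the facts that we need. The completion $\OO_\ell$ is isomorphic to
$\mathbb{M}_2(\Z_\ell)$ for primes $\ell\neq p$, and $\OO_p$ is a noncommutative discrete
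valuation ring. Every nonzero right ideal $J$ is locally principal and has finite square
index, and $[\OO:\alpha\OO]=\nrd(\alpha)^2$, where $\nrd$ is the reduced norm. Up to
isomorphism there is one simple right $\OO$-module for each prime $\ell$, and it has
$\ell^2$ elements. Finally, let $J_1=\OO,J_2,\dots,J_h$ represent the isomorphism classes of
nonzero right ideals, and let $2w_i$ be the number of units in the left order of $J_i$, which
is again a maximal order. For $p\geq5$, Eichler's mass and class number
formulas~\cite[Chs.~25, 30]{Voight} read
\[
\sum_{i=1}^h\frac1{w_i}=\frac{p-1}{12},\qquad
h=\frac{p-1}{12}+\frac14\Bigl(1-\Bigl(\frac{-4}{p}\Bigr)\Bigr)
+\frac13\Bigl(1-\Bigl(\frac{-3}{p}\Bigr)\Bigr).
\]

\begin{example}
\emph{A noetherian domain that is not a PRIR, in which every right ideal is similar to a
principal right ideal.} For $p=11$ the formulas give $h=2$ and $\{w_1,w_2\}=\{2,3\}$. We may
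therefore choose $\OO$ with $4$ units. It has a nonprincipal right ideal $J$, whose left
order has $6$ units.

Fix a nonzero right ideal $L$, of index $m^2$. For $M\in\{\OO,J\}$, let $X(M)$ be the finite
set of submodules $M'\subseteq M$ with $M/M'\cong\OO/L$. Since $J$ is locally isomorphic to
$\OO$, the sets $X(\OO)$ and $X(J)$ have the same number $\psi>0$ of elements. Put
\[
E=\{\alpha\in B^\times:\alpha J\in X(\OO)\},\qquad
E'=\{\beta\in B^\times:\beta\OO\in X(J)\}.
\]
We claim that $\alpha\mapsto\beta=m\alpha^{-1}$ maps $E$ into $E'$. For a prime $\ell$, write
$J_\ell=\gamma\OO_\ell$ and $x=\alpha\gamma\in\OO_\ell$. Then $\nrd(x)\in m\Z_\ell^\times$,
so $\gamma^{-1}\beta=mx^{-1}$ is a unit multiple of the conjugate $\bar x$. Thus
$\beta\OO_\ell\subseteq J_\ell$, and
\[
J_\ell/\beta\OO_\ell\cong\OO_\ell/\bar x\OO_\ell\cong\OO_\ell/x\OO_\ell\cong\OO_\ell/L_\ell.
\]
The middle isomorphism holds because $x$ and $\bar x$ have the same elementary divisors if
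$\ell\neq p$, and the same valuation if $\ell=p$. This proves the claim.

It follows that $|E|\leq|E'|\leq4\psi$. The number of members of $X(\OO)$ isomorphic to $J$
is $|E|/6\leq2\psi/3$. Since $h=2$, the remaining members of $X(\OO)$ are principal, and they
are similar to $L$ by definition.
\end{example}

\begin{example}
\emph{A noetherian domain in which every maximal right ideal is similar to a principal right
ideal, but some right ideal is not.} Let $p=37$. Then $B$ has a basis $1,i,j,k$ with
$i^2=-2$, $j^2=-37$, and $k=ij=-ji$. By~\cite[Prop.~5.2]{Pizer80}, the elements
$(1+j+k)/2$, $(i+2j+k)/4$, $j$, $k$ form a $\Z$-basis of a maximal order $\OO$. So $\OO$
consists of the elements
\[
\alpha=\tfrac a2+\tfrac b4\,i+\tfrac c2\,j+\tfrac d4\,k\qquad
(a,b,c,d\in\Z,\quad c\equiv a+b \bmod 2,\quad d\equiv 2a+b \bmod 4),
\]
and $8\nrd(\alpha)=2a^2+b^2+74c^2+37d^2$.

If $\nrd(\alpha)$ is a prime $\ell$, then $\OO/\alpha\OO$ is the simple module of order
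$\ell^2$. To prove the first assertion, it is therefore enough to show that every prime is a
reduced norm from $\OO$. The elements $i$, $1+i$, $3+i$, and $j$ have reduced norms $2$, $3$,
$11$, and $37$. The choices $(a,b,c,d)=(1,-1,0,1)$, $(3,-1,0,1)$, and $(3,7,0,1)$ give $5$,
$7$, and $13$.

Now let $\ell\geq17$ be a prime other than $37$. Here $h=3$ and $w_1=w_2=w_3=1$. Let $T$ be
the Brandt matrix whose $(r,s)$ entry counts the submodules of index $\ell^2$ in $J_r$ that
are isomorphic to $J_s$. This matrix is symmetric with row sums $\ell+1$, and its eigenvalues
on the orthogonal complement of $(1,1,1)$ have absolute value at most $2\sqrt{\ell}$
(see~\cite{Pizer90} and~\cite[Ch.~41]{Voight}). The projection of $(1,0,0)$ to this
complement has squared length $2/3$, so
\[
T_{11}\geq\tfrac13(\ell+1)-\tfrac43\sqrt{\ell}>0.
\]
Thus $\OO$ has a principal right ideal of index $\ell^2$, as required.

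On the other hand, the row vectors over $\OO/4\OO\cong\mathbb{M}_2(\Z/4\Z)$ form a cyclic
module $\OO/L$ of order $16$ and exponent $4$. If $L$ were similar to $\alpha\OO$, then
$\nrd(\alpha)=4$. The equation $2a^2+b^2+74c^2+37d^2=32$ forces $c=d=0$, and then the
congruences force $4\mid b$. The only solutions are $\alpha=\pm2$. But $\OO/2\OO$ has
exponent~$2$, so $L$ is not similar to a principal right ideal.
\end{example}

\section{Previous generalizations of Kaplansky's Theorem}
\label{comparison section}

The closest earlier results known to us are those of~\cite[\S7]{Reyes}.
Theorem~\ref{Reyes theorem} is the case of Theorem~\ref{main theorem} in which $R$ is
noetherian on both sides. Its original proof shows that the prime radical $N$ satisfies $N=cN$
for all $c$ that are regular modulo $N$, and then invokes a decomposition theorem of
J.\,C.~Robson~\cite{Robson} and a Nakayama-type lemma for semilocal
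rings~\cite[Lem.~7.8]{Reyes}. Our Lemmas~\ref{K lemma}(3) and~\ref{Nakayama lemma} are modeled
on the first and last of these steps, while Proposition~\ref{splitting} takes the place of
Robson's theorem.

For semiprime rings, two further results appear in~\cite{Reyes}. Proposition~7.4 of that
paper treats semiprime rings with right Krull dimension. It assumes the ascending chain
condition only for the principal left ideals generated by regular elements, so it is not
formally contained in Theorem~\ref{main theorem}. Proposition~7.13, which extends an
observation of G.\,M.~Bergman about domains, treats semiprime left noetherian rings in which
every essential right ideal contains a regular element. Corollary~\ref{Krull corollary} shows
that this last hypothesis is unnecessary.

The decomposition in Theorem~\ref{main theorem}(4) goes back to
A.\,W.~Goldie~\cite[Thm.~C]{Goldie}, who proved that a left noetherian PRIR is the product of
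an artinian ring and a semiprime ring. The implication (1)$\implies$(4) gives such a
decomposition, with a right artinian factor, for every PRIR with left ACCP.

\separate

Theorems~\ref{main theorem} and~\ref{left noetherian theorem} do not classify all rings that
satisfy~\eqref{star}. Every example we know of such a ring that is not a PRIR has a nonzero
nilpotent ideal. By Lemmas~\ref{colength lemma} and~\ref{factorization lemma} there is no
example among domains, and by Theorem~\ref{main theorem} there is none among semiprime left or
right Goldie rings. We have not been able to decide the following.

\begin{question}
If $R$ is a semiprime ring with left ACCP whose maximal right ideals are principal, must $R$
be a principal right ideal ring?
\end{question}

\end{document}
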